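\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}

\title{The porous medium flow, one derivative at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khesin and Modin showed that the incompressible porous medium (IPM) equation is a gradient flow of double-bracket type, and that on a closed K\"ahler manifold of dimension $2d$ it is locally well-posed in $H^s$ for every real $s>d+1$. We give short, self-contained proofs of both results. The first takes one integration by parts. The second rests on the Lie derivative formula for vector fields, which raises the regularity of transport by one derivative at a time, and on a contraction in $L^2$. It needs no manifolds of Sobolev maps, no fractional commutator estimates, and no regularization of the equation.
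\smallskip

\textbf{Keywords:} porous medium equation, double bracket flow, transport equation, local well-posedness
\smallskip

\textbf{MSC 2020:} 35Q35, 35A01, 37K25, 76S05
\end{abstract}

\maketitle

\section{Introduction}

This note has two aims, one for each of the two theorems on the incompressible porous medium (IPM) equation in the paper of Khesin and Modin \cite{KM}.

We begin with the geometry. The gradient nature of porous medium flow goes back to Otto \cite{Ot}, and double brackets to Brockett \cite{Br}. In \cite{KM} the IPM equation is identified as a gradient flow on the group of Hamiltonian diffeomorphisms and is put in double-bracket form. This is deduced there from a general theory of momentum maps and metrics on group orbits. Here we read it off from the invariance of the $L^2$ pairing under the Poisson bracket.

Our second and principal aim is local well-posedness in $H^s$. For the plane, short-time existence is due to C\'ordoba, Gancedo, and Orive \cite{CGO}. Two routes are available on a closed manifold. The Lagrangian route of Ebin and Marsden \cite{EM} is the one taken in \cite{KM}, and for the plane by Inci \cite{In}. It requires the Hilbert manifold of Sobolev diffeomorphisms, the continuity of composition and inversion, and the smoothness of a nonlocal operator conjugated by such diffeomorphisms. The Eulerian route requires, for non-integer $s$, the Kato--Ponce estimate \cite{KP} or Littlewood--Paley theory \cite[Ch.~3]{BCD}. These are awkward to carry over to a manifold, as the appendix of \cite{AM} explains for a related equation.

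The proof below commutes the equation with nothing but smooth vector fields. The commutator is then a Lie bracket, and it acts on the first derivatives of the solution by multiplication. It follows that if transport is bounded on $H^\sigma$, with $\sigma\le s-1$, then it is bounded on $H^{\sigma+1}$. Transport is an isometry of $L^2$, so this step and interpolation reach every real exponent up to $s$. The same identity also gives continuity in time and, in Appendix~A, continuity in the data.

The ingredients have precedents. Contracting in a weak norm on a ball of a strong norm is Kato's scheme \cite{Ka75}. Our identity \eqref{eq:key} is a concrete first-order version of his condition $SAS^{-1}=A+B$, and we use it as he does in \cite{Ka70,Ka73,Ka75}. Induction on the Sobolev exponent is familiar from composition estimates \cite{IKT}, and the transport bound itself is known, see \cite{BCD,BV}. What we offer is an arrangement in which a few lines of calculus replace the machinery of either route.

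\section{The IPM equation}

\subsection{The equation and its conventions}

Let $M$ be a closed K\"ahler manifold of dimension $2d$, with volume form $\mu$. Treating components separately, we take $M$ connected. Hamiltonian fields are normalized by $X_\psi f=\{\psi,f\}$. The Laplacian $\Delta=-\operatorname{div}\nabla$ is nonnegative, and it is inverted on functions of zero mean. Since $X_g$ is divergence-free, integration by parts gives
\begin{equation}\label{eq:cyclic}
	\int_M \{f,g\}\,h\,\mu=\int_M f\,\{g,h\}\,\mu .
\end{equation}
In particular, every bracket has zero mean.

\begin{definition}
The \emph{IPM equation} with potential $V\in C^\infty(M)$ is
\begin{equation}\label{eq:ipm}
	\dot\rho=\{\psi,\rho\},\qquad \Delta\psi=\{V,\rho\}.
\end{equation}
A \emph{solution in $H^s$} is a continuous curve in $H^s(M)$ that is differentiable in $L^2(M)$ and satisfies \eqref{eq:ipm}.
\end{definition}

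The opposite sign convention for $\Delta$ amounts to replacing $V$ by $-V$.

\subsection{The gradient flow on Hamiltonian diffeomorphisms}

Tangent vectors to the group $\Ham(M)$ at $\varphi$ have the form $X_\chi\circ\varphi$, where $\chi$ is smooth and has zero mean. An inertia operator $A$ is a symmetric, positive, invertible operator on such functions. It defines the right-invariant metric
\[
	\inner{X_\psi\circ\varphi,X_\chi\circ\varphi}=\int_M \chi\,A\psi\,\mu .
\]
For $A=\Delta$ this is the $L^2$ metric on vector fields. Given $\omega_0\in C^\infty(M)$, put
\[
	E(\varphi)=\int_M (V\circ\varphi)\,\omega_0\,\mu,\qquad \omega=\omega_0\circ\varphi^{-1}.
\]

\begin{theorem}[{\cite[\S2.2]{KM}}]\label{thm:gradient}
The gradient flow of $E$ is
\[
	\dot\varphi=-\nabla E(\varphi)=-X_\psi\circ\varphi,\qquad A\psi=\{V,\omega\}.
\]
It is determined by $\omega$, which obeys the double-bracket equation
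\begin{equation}\label{eq:double}
	\dot\omega=\{A^{-1}\{V,\omega\},\omega\}.
\end{equation}
For $A=\Delta$ this is the IPM equation \eqref{eq:ipm}.
\end{theorem}

\begin{proof}
By the chain rule, preservation of volume, and \eqref{eq:cyclic},
\[
	\ud E(X_\chi\circ\varphi)=\int_M\{\chi,V\}\,\omega\,\mu=\int_M\chi\,\{V,\omega\}\,\mu=\inner{X_\psi\circ\varphi,X_\chi\circ\varphi}.
\]
Hence $\nabla E(\varphi)=X_\psi\circ\varphi$. Differentiating $\omega\circ\varphi=\omega_0$ along the flow gives $\dot\omega=X_\psi\omega$, which is \eqref{eq:double}. Finally, $\omega$ determines $\psi$, and $\varphi$ is recovered by integrating $-X_\psi$.
\end{proof}

\begin{remark}
In \cite{KM} the double bracket is written with a minus sign and with $A$ equal to the Laplacian. That is the same equation once the Laplacian is read as $\operatorname{div}\nabla$. The computation also applies on an open surface such as the cylinder, with $\chi$ of compact support, whenever $E$ and $A^{-1}\{V,\omega\}$ are defined.
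\end{remark}

\subsection{Transport by a Sobolev vector field}

Fix a real number $s>d+1$ and write $\norm{f}_\sigma=\norm{(1+\Delta)^{\sigma/2}f}_{L^2}$. Choose smooth vector fields $Z_1,\dots,Z_m$ and $1$-forms $\alpha^1,\dots,\alpha^m$ such that $w=\sum_j\alpha^j(w)Z_j$ for every vector field $w$. For instance, take the fields $\chi_l\,\partial_i$ and the forms $\chi_l\,\ud x^i$, where the $\chi_l$ are supported in charts and $\sum_l\chi_l^2=1$. Vector fields are measured through their components $\alpha^j(w)$. Set
\[
	Df=(f,Z_1f,\dots,Z_mf).
\]
We use the following textbook facts \cite[Ch.~4, 5, 13]{Ta}.
\begin{enumerate}
\item[(a)] For $\sigma>d$, the space $H^\sigma$ is closed under products, with $\norm{fg}_\sigma\le C\norm f_\sigma\norm g_\sigma$. It embeds in $C^0$, and $H^{\sigma+1}$ embeds in $C^1$.
\item[(b)] A linear operator of norm at most $N$ on $H^{\sigma_0}$ and on $H^{\sigma_1}$ has norm at most $N$ on every $H^\sigma$ in between. Also $\norm f_\sigma\le\norm f_0^{1-\sigma/s}\norm f_s^{\sigma/s}$ for $0\le\sigma\le s$.
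\item[(c)] For $\sigma\ge0$, a function $f$ lies in $H^{\sigma+1}$ if and only if $Df\in H^\sigma$, and the norms $\norm f_{\sigma+1}$ and $\norm{Df}_\sigma$ are equivalent.
\item[(d)] First-order differential operators with smooth coefficients map $H^{\sigma}$ boundedly to $H^{\sigma-1}$, and $\Delta^{-1}$ maps the zero-mean part of $H^{\sigma-1}$ boundedly to $H^{\sigma+1}$.
\end{enumerate}
Closed balls of $H^\sigma$, $\sigma\geq 0$, are closed in $L^2$. A curve that is continuous in $L^2$ and bounded in $H^\sigma$ is weakly continuous in $H^\sigma$, so it can be integrated there.

For $T>0$, let $\UU_T$ be the set of divergence-free fields $u\in C([0,T];L^2)$ with $\norm{u(t)}_s\le 1/T$ for all $t$. We give it the metric of $C([0,T];L^2)$. By (a) and (b), each $u\in\UU_T$ is a continuous curve of $C^1$ fields. It therefore has a volume-preserving $C^1$ flow $\varphi_{t,\tau}$, which takes positions at time $\tau$ to positions at time $t$. For $t,\tau\in[0,T]$ put
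\[
	S_u(t,\tau)f=f\circ\varphi_{t,\tau}^{-1}.
\]
This is an isometry of $L^2$. For $f\in C^1$, the function $\rho(t)=S_u(t,\tau)f$ is the $C^1$ solution of $\dot\rho+u\cdot\nabla\rho=0$ with $\rho(\tau)=f$. Constants below never depend on $T$, $u$, $t$, $\tau$, or the transported function.

\begin{proposition}\label{prop:transport}
Let $u\in\UU_T$.
\begin{enumerate}
\item[(i)] For $0\le\sigma\le s$ one has $\norm{S_u(t,\tau)f}_\sigma\le C_\sigma\norm f_\sigma$.
\item[(ii)] For $f\in H^s$, the curve $t\mapsto S_u(t,0)f$ is continuous in $H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first derive an identity for the derivatives of $\rho(t)=S_u(t,\tau)f$, where $f\in C^1$. Write $\varphi_t=\varphi_{t,\tau}$, and let $Z$ be a smooth vector field. Since $\rho(t)\circ\varphi_t=f$, the chain rule gives $(Z\rho)\circ\varphi_t=\ud f(\varphi_t^*Z)$. Recall the Lie derivative formula $\partial_t\,\varphi_t^*Z=\varphi_t^*[u,Z]$. It needs only one derivative of $u$, because in coordinates $\varphi_t^*Z=(\varphi_t')^{-1}Z\circ\varphi_t$ and $\partial_t\varphi_t'=(u'\circ\varphi_t)\varphi_t'$. Thus
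\[
	\partial_t\big((Z\rho)\circ\varphi_t\big)=\big([u,Z]\rho\big)\circ\varphi_t .
\]
Take $Z=Z_j$ and expand $[u,Z_j]=\sum_k a_{jk}Z_k$, where $a_{jk}=\alpha^k([u,Z_j])$. Let $a_u$ be the matrix $(a_{jk})$, bordered by a zeroth row and column of zeros. Integrating in time and composing with $\varphi_t^{-1}$, we obtain
\begin{equation}\label{eq:key}
	D\rho(t)=S_u(t,\tau)Df+\int_\tau^t S_u(t,\theta)\big(a_u D\rho\big)(\theta)\,\ud\theta .
\end{equation}
The entries of $a_u$ are linear first-order expressions in $u$, so $\norm{a_u}_{s-1}\le C\norm u_s$. Hence
\begin{equation}\label{eq:product}
	\norm{a_uF}_\sigma\le C\norm u_s\norm F_\sigma,\qquad 0\le\sigma\le s-1 .
\end{equation}
Indeed, the two endpoints follow from (a), and the rest from (b).

(i) Call $\sigma$ \emph{good} if the asserted bound holds. The exponent $0$ is good, and by (b) the good exponents form an interval. So it suffices to show that $\sigma+1$ is good whenever $\sigma\le s-1$ is good.

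By density we may take $f$ smooth. Write \eqref{eq:key} as $D\rho=F+\II D\rho$, where $F(t)=S_u(t,\tau)Df$ and $\II$ is the integral operator. For $\gamma=0$ and for $\gamma=\sigma$, its kernel $S_u(t,\theta)a_u(\theta)$ has norm at most $C/T$ on $H^\gamma$, by goodness and \eqref{eq:product}. Integrating $k$ times gives
\[
	\sup_t\norm{\II^kG(t)}_\gamma\le\frac{C^k}{k!}\,\sup_t\norm{G(t)}_\gamma .
\]
Since $D\rho$ is continuous, the case $\gamma=0$ shows that $D\rho=\sum_{k\ge0}\II^kF$. The case $\gamma=\sigma$ then gives $\norm{D\rho(t)}_\sigma\le e^CC_\sigma\norm{Df}_\sigma$. By (c), the exponent $\sigma+1$ is good.

(ii) We claim that
\begin{equation}\label{eq:strong}
	(u,t,\tau,g)\mapsto S_u(t,\tau)g\quad\text{is continuous from }\UU_T\times[0,T]^2\times H^{s-1}\text{ to }H^{s-1}.
\end{equation}
Convergence in $\UU_T$ implies convergence in $C^1$, uniformly in time, and hence uniform convergence of the flows. So for a fixed smooth $g$ the map is continuous into $L^2$. It is bounded in $H^s$ by (i), and therefore continuous into $H^{s-1}$ by (b). Density and (i) with $\sigma=s-1$ give \eqref{eq:strong}.

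Now let $f\in H^s$ and $\tau=0$. Then \eqref{eq:key} reads
\[
	D\rho(t)=S_u(t,0)\Big(Df+\int_0^tS_u(0,\theta)\big(a_uD\rho\big)(\theta)\,\ud\theta\Big).
\]
By (i) and \eqref{eq:product}, the integrand is bounded in $H^{s-1}$. The expression in parentheses is thus continuous in $H^{s-1}$, and by \eqref{eq:strong} so is $D\rho$. By (c), $\rho$ is continuous in $H^s$.
\end{proof}

\subsection{Local well-posedness}

\begin{theorem}[{\cite[\S2.3]{KM}}]\label{thm:lwp}
Let $M$ be a closed K\"ahler manifold of dimension $2d$, let $V\in C^\infty(M)$, and let $s>d+1$ be real. For each $\rho_0\in H^s(M)$, equation \eqref{eq:ipm} has a unique solution in $H^s$ with $\rho(0)=\rho_0$, defined on a maximal interval $[0,T_*)$ with $T_*>0$.
\end{theorem}

\begin{proof}
Put $K\rho=-X_{\Delta^{-1}\{V,\rho\}}$, so that \eqref{eq:ipm} becomes
\[
	\dot\rho+u\cdot\nabla\rho=0,\qquad u=K\rho .
\]
The field $K\rho$ is divergence-free. By (d), the linear operator $K$ is bounded on $L^2$ and on $H^s$, say by $\kappa$.

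Suppose that $\rho$ and $\tilde\rho$ take values in $H^s$ and are transported by divergence-free $H^s$ fields $u$ and $\tilde u$. Their difference $w$ satisfies $\dot w+u\cdot\nabla w=(\tilde u-u)\cdot\nabla\tilde\rho$. Since $\int_M w\,(u\cdot\nabla w)\,\mu=0$ and $H^s\subset C^1$,
\begin{equation}\label{eq:L2}
	\frac{\ud}{\ud t}\norm w_0^2\le C\norm{\tilde\rho}_s\,\norm{u-\tilde u}_0\,\norm w_0 .
\end{equation}
For two solutions of \eqref{eq:ipm} we have $\norm{u-\tilde u}_0\le\kappa\norm w_0$. Uniqueness follows from Gr\"onwall's inequality.

For existence, take $r>\norm{\rho_0}_s$ and $T=c/r$, with $c>0$ to be chosen. The set
\[
	\BB=\{\rho\in C([0,T];L^2)\;:\;\norm{\rho(t)}_s\le C_s r\text{ for all }t\}
\]
is complete in the metric of $C([0,T];L^2)$. If $c\kappa C_s\le1$, then $K$ maps $\BB$ into $\UU_T$. By Proposition~\ref{prop:transport}(i), the formula
\[
	(\Phi\rho)(t)=S_{K\rho}(t,0)\rho_0
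\]
then defines a map $\Phi\colon\BB\to\BB$. Apply \eqref{eq:L2} to $\Phi\rho$ and $\Phi\tilde\rho$, which agree at $t=0$, and integrate. This gives
\[
	\sup_t\norm{\Phi\rho-\Phi\tilde\rho}_0\le c\,C\kappa C_s\,\sup_t\norm{\rho-\tilde\rho}_0 .
\]
So $\Phi$ is a contraction for a small $c$ depending only on $M$, $V$, and $s$. Its fixed point solves \eqref{eq:ipm} on $[0,T]$, and it is continuous in $H^s$ by Proposition~\ref{prop:transport}(ii).

By uniqueness, all solutions starting at $\rho_0$ fit together into a maximal one. Its interval is open on the right, since a solution on a closed interval can be restarted at the endpoint.
\end{proof}

\begin{remark}
The uniqueness argument uses a bound on only one of the two solutions. It therefore applies to any competitor with values in $H^s$ that is differentiable in $L^2$. Restarting at time $t$ also shows that $\norm{\rho(t)}_s\ge c/(T_*-t)$ when $T_*$ is finite.
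\end{remark}

\begin{remark}
All we used about $K$ is that it is linear, has divergence-free values, and is bounded on $L^2$ and $H^s$. The same proof thus applies on any closed Riemannian manifold, with $s>\frac12\dim M+1$, to Darcy's law $u=-P(\rho\nabla V)$, where $P$ is the Leray projection. It also applies to \eqref{eq:double} for any elliptic inertia operator of order at least two. It does not apply to the continuous Toda flow of \cite{KM}, where $A=\mathrm{id}$ and $K$ has order two.
\end{remark}

\section{Appendix A: Dependence on the initial data}

The argument of \cite{KM} concludes with well-posedness in the sense of Hadamard. To match it, we show that continuity in the data also follows from \eqref{eq:key}, by Kato's method \cite{Ka73,Ka75}. No regularized data or frequency envelopes (cf.\ \cite{IT}) are needed.

\begin{proposition}
In the setting of Theorem~\ref{thm:lwp}, let $T_1<T_*$ and let $\rho_0^k\to\rho_0$ in $H^s$. Then for large $k$ the corresponding solutions $\rho^k$ exist on $[0,T_1]$, and $\rho^k\to\rho$ in $C([0,T_1];H^s)$.
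\end{proposition}

\begin{proof}
Take $r>\max_{[0,T_1]}\norm{\rho(t)}_s$. Proceeding in finitely many steps of length $T=c/r$, it suffices to treat $[0,T]$. For large $k$ we then have $\rho^k,\rho\in\BB$. By \eqref{eq:L2} and Gr\"onwall's inequality, $u^k=K\rho^k$ tends to $u=K\rho$ in $\UU_T$.

Put $S^k=S_{u^k}$, $S=S_u$, $G^k=a_{u^k}D\rho^k$, and $G=a_uD\rho$. Subtracting two copies of \eqref{eq:key} gives
\begin{align*}
	D(\rho^k-\rho)(t)={}&\big(S^k(t,0)D\rho^k_0-S(t,0)D\rho_0\big)+\int_0^t(S^k-S)(t,\theta)\,G(\theta)\,\ud\theta\\
	&+\int_0^tS^k(t,\theta)\,(G^k-G)(\theta)\,\ud\theta .
\end{align*}
The curve $G$ is continuous in $H^{s-1}$. By \eqref{eq:strong} and the compactness of $[0,T]^2$, the first line on the right therefore tends to zero in $H^{s-1}$, uniformly in $t$. By \eqref{eq:product}, $\norm{G^k-G}_{s-1}\le Cr\norm{\rho^k-\rho}_s$. Hence
\[
	\norm{(\rho^k-\rho)(t)}_s\le\varepsilon_k+Cr\int_0^t\norm{(\rho^k-\rho)(\theta)}_s\,\ud\theta,\qquad \varepsilon_k\to0,
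\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\end{document}
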